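\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\C}{\mathbb C}
\nc{\V}{\mathbb V}
\nc{\pone}{\mathbb P^1}
\nc{\g}{\mathfrak g}
\nc{\h}{\mathfrak h}
\nc{\n}{\mathfrak n}
\nc{\bb}{\mathfrak b}
\nc{\fa}{\mathfrak a}
\nc{\ghat}{\widehat{\g}}
\nc{\zz}{\mathfrak z(\ghat)}
\nc{\ZZ}{\mathcal Z}
\nc{\A}{\mathcal A}
\nc{\J}{\mathbf J}
\nc{\la}{\lambda}
\nc{\pa}{\partial}
\nc{\ol}{\overline}
\nc{\chal}{\check\alpha}
\nc{\Fun}{\on{Fun}}
\nc{\Op}{\on{Op}}
\nc{\End}{\on{End}}
\nc{\gr}{\on{gr}}
\nc{\ad}{\on{ad}}
\nc{\ch}{\on{ch}}
\nc{\tr}{\on{tr}}
\nc{\ppart}{(\!(t)\!)}

\begin{document}

\title[Gaudin algebras and opers]{Gaudin algebras and opers with
irregular singularities: a proof by counting}
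\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feigin, Frenkel and Toledano Laredo identified the generalized Gaudin
algebras with algebras of functions on opers on $\pone$, and showed
that a finite-dimensional module at a marked point forces the
monodromy at that point to be trivial. We give a short derivation of
their theorem from the Feigin--Frenkel description of the center of
the vacuum module. The isomorphism comes from a count of poles and a
division argument for polynomials. The absence of monodromy comes from
two estimates of a character, which meet by the Weyl dimension formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\g$ be a complex simple Lie algebra. The higher Hamiltonians of
the Gaudin model of $\g$ were obtained in \cite{FFR} from the center
$\zz$ of the vacuum module over the affine algebra $\ghat$ at the
critical level. This center is the algebra of functions on the space
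of opers on the disc for the Langlands dual group ${}^LG$
\cite{FF,F:book}. The spectrum of the Gaudin algebra consists in turn
of opers on $\pone$ with regular singularities \cite{F:faro}.

Feigin, Frenkel and Toledano Laredo extended this picture to poles of
arbitrary orders. Their main theorem \cite[Theorem 5.7]{FFT} gives an
isomorphism
$$
\ZZ^{(m_i),m_\infty}_{(z_i),\infty}(\g)\simeq
\Fun\Op_{{}^LG}(\pone)^{(m_i),m_\infty}_{(z_i),\infty}.
$$
It also says how the module at a marked point fixes the residue of the
oper there, and that a finite-dimensional module makes the local
monodromy trivial. We reprove all parts of this theorem (Theorem
\ref{main} below). We also recover \cite[Theorems 3.4, 3.11, 3.14 and
5.8]{FFT}, which concern the classical limit and the shift of argument
subalgebra $\A_\chi$.

\subsection{Earlier proofs}

The argument of \cite{FFT} passes through the center of the completed
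enveloping algebra and the coinvariants of commutative vertex
algebras. Injectivity is deduced from the surjectivity of the Hitchin
map, and $\A_\chi$ requires a separate argument. The deepest step, the
absence of monodromy, is quoted from the work of Frenkel and Gaitsgory
on fusion and convolution \cite[Lemma 1.7]{FG1}. They later proved a
stronger local result \cite{FG2}, using semi-infinite cohomology and
the exactness of quantum Drinfeld--Sokolov reduction.

\subsection{The method}

We use none of these tools. We take as known the Feigin--Frenkel
theorem for the vacuum module (Theorems \ref{FF1} and \ref{FF2}), on
which \cite{FFT} and \cite{FG2} also rest, along with classical facts
about regular elements, opers and vertex operators.

The generators of $\zz$ produce operator-valued rational functions. By
homogeneity, these have the poles allowed for the coefficients of an
oper. One division argument shows that their coefficients are
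algebraically independent, both in the Gaudin algebra and in
$\A_\chi$.

For the monodromy, let $Z$ be the algebra generated by their Laurent
coefficients at a point carrying the module $V_\la$. Evaluation on
highest weight vectors gives a quotient of $Z$, and the opers which
arise in this way visibly have no monodromy. By the Weyl dimension
formula, this quotient is at least $\dim V_\la$ times as large as
$\zz$. But $Z$ is at most that large, because its symbols are
commuting normal matrices of size $\dim V_\la$. This leaves no room
for a kernel.

Several ingredients have earlier sources. Rational generating
functions are used in the same way in \cite{Ryb1,FFT}. Testing
independence on a pencil of regular elements is an idea of Bolsinov
\cite{Bol} (see also \cite{Ko2}), and our division argument is a
polynomial form of the usual cohomological proof that the Hitchin map
is smooth at an everywhere regular Higgs field. The lower bound is an
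elementary half of a character computation of \cite{FG2}. The Weyl
formula and Hermitian forms appear in \cite{FFRy}, where the absence
of monodromy is an input and its converse is proved. Our matrix-valued
symbols are close to the big algebras of \cite{Hau}. What appears to
be new is the upper bound, as a way of proving the absence of
monodromy.

\subsection{Plan of the paper}

Section \ref{construction} defines the Gaudin algebras and lists their
generators, and Section \ref{graded} shows that these are independent.
Section \ref{opers} recalls what we need about opers. The main theorem
is proved in Section \ref{spectra}, except for the absence of
monodromy, which occupies Section \ref{monodromy}.

\section{Generalized Gaudin algebras}\label{construction}

In this section we recall the construction of \cite{FFR,FFT} and bound
the poles of the generating functions.

\subsection{The center of the vacuum module}

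Let $\g=\n_-\oplus\h\oplus\n$ have rank $\ell$ and exponents
$d_1,\dots,d_\ell$, and put $\bb=\h\oplus\n$. We identify $\g^*$ with
$\g$ by the Killing form $(\,,)$. For $J\in\g$ write
$J_r=J\otimes t^r$. At the critical level the relations of $\ghat$ are
$$
[x_r,y_s]=[x,y]_{r+s}-\tfrac12\,r\,\delta_{r,-s}\,(x,y).
$$
Put $\ghat_-=t^{-1}\g[t^{-1}]$ and $U=U(\ghat_-)$. We identify the
vacuum module $\V_0$ with $U$, so that $\zz=\V_0^{\g[[t]]}$ is a
subalgebra of $U$. The derivation $T$ is given by
$TJ_{-r}=rJ_{-r-1}$.

In enveloping algebras, \emph{order} refers to the PBW filtration. The
\emph{degree} on $U$ is given by $\deg J_{-r}=r$. We have
$\gr U=S(\g\ppart/\g[[t]])=\Fun\g[[t]]$, where $J_{-r-1}$ takes the
value $(J,x^{(r)})$ at $x(t)=\sum x^{(r)}t^r$.

\begin{thm}[\cite{FF}; {\cite[Sects.~3.4, 4.3, 8.1]{F:book}}]\label{FF1}
The algebra $\zz$ is a polynomial algebra in elements $T^rS_j$, where
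$1\le j\le\ell$, $r\ge0$ and $S_j$ is homogeneous of degree $d_j+1$.
The symbol of $S_j$ is $P_j(x(0))$, where the $P_j$ are free
generators of $(\Fun\g)^\g$, of degrees $d_j+1$. The algebra
$(\gr U)^{\g[[t]]}$ is freely generated by the coefficients of the
series $P_j(x(t))$.
\end{thm}

\subsection{Currents}

Let $\J(u)$ be a rational function or a Laurent series with
coefficients in an associative algebra, depending linearly on
$J\in\g$. We call it a \emph{current} if
$J_{-r-1}\mapsto\pa_u^r\J(u)/r!$ extends to an anti-homomorphism on
$U$. We then denote the image of $A\in U$ by $A(u)$. Note that
$(TA)(u)=\pa_uA(u)$.

The simplest current is $J/u$, with coefficients in $U(\g)$. For it,
\begin{equation}\label{Cj}
S_j(u)=C_j\,u^{-d_j-1},
\end{equation}
and $C_j$ is central in $U(\g)$ because $S_j$ is $\g$-invariant.

Now fix distinct points $z_1,\dots,z_N\in\C$, $N\ge1$, and positive
integers $m_1,\dots,m_N,m_\infty$. Put $\g_m=\g[[t]]/t^m\g[[t]]$,
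$\ol\g_m=t\g_m$ and $\fa=\bigoplus_i\g_{m_i}\oplus\ol\g_{m_\infty}$.
Expanding $-J/(t-u)$ at the $z_i$ and at $\infty$, we obtain the
current
\begin{equation}\label{gaudin}
\J(u)=\sum_{i=1}^N\sum_{p=0}^{m_i-1}\frac{J^{(i)}_p}{(u-z_i)^{p+1}}
-\sum_{p=0}^{m_\infty-2}J^{(\infty)}_{p+1}\,u^p
\end{equation}
with coefficients in $U(\fa)$. The \emph{Gaudin algebra}
$\ZZ=\ZZ^{(m_i),m_\infty}_{(z_i),\infty}(\g)$ is the image of $\zz$
under $A\mapsto A(u_0)$, for any $u_0\in\C$ other than the $z_i$. Set
$$
Q(u)=\prod_i(u-z_i)^{m_i},\qquad n=\sum_im_i+m_\infty-2.
$$

\begin{lem}\label{poles}
For the current \eqref{gaudin} we have
\begin{equation}\label{sjk}
S_j(u)=Q(u)^{-d_j-1}\sum_{k=0}^{n(d_j+1)}s_{j,k}\,u^k,
\end{equation}
and the elements $s_{j,k}$ generate $\ZZ$. The coefficient of
$(u-z_i)^{-m_i(d_j+1)}$ in $S_j(u)$ is $C_j^{(i)}$ if $m_i=1$, and
$P_j(J^{(i)}_{m_i-1})$ if $m_i>1$. If $m_\infty>1$, the coefficient of
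$u^{(m_\infty-2)(d_j+1)}$ at infinity is
$P_j(-J^{(\infty)}_{m_\infty-1})$.
\end{lem}

Here $P_j(J_p)$ is the image of $P_j\in S(\g)$ under $J\mapsto J_p$.

\begin{proof}
The image of $J_{-r}$ has a pole of order at most
$rm_i-(r-1)(m_i-1)$ at $z_i$. Its degree in $u$ is at most
$r(m_\infty-2)-(r-1)(m_\infty-1)$. In each monomial of $S_j$ the
indices $r$ add up to $d_j+1$, which gives \eqref{sjk}. At a point
with $m>1$, only monomials with all $r=1$ reach the leading term. If
$m_i=1$, only the summand $J_0^{(i)}/(u-z_i)$ of the current
contributes to it. Finally, $\ZZ$ is generated by the Taylor
coefficients of the $S_j(u)$ at $u_0$, and these have the same span as
the $s_{j,k}$.
\end{proof}

\section{Associated graded algebras and the Hitchin map}\label{graded}

In this section we show that the generators $s_{j,k}$ are
algebraically independent, by proving this for their symbols.

\subsection{A division argument}

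Let $e\in\n$ and $f\in\n_-$ be the sums of the Chevalley generators.
We use two results of Kostant \cite{Ko}. First, $e$ and all elements
of $f+\bb$ are regular, and every regular orbit meets $f+\bb$. Second,
the differential $dP_x:\g\to\C^\ell$ of $P=(P_1,\dots,P_\ell)$ is
surjective at every regular $x$. Its kernel contains $[\g,x]$, and so
equals $[\g,x]$ by dimension.

For $n\ge0$ let $\g[u]_{\le n}$ be the space of $\g$-valued
polynomials of degree at most $n$. Define the Hitchin Hamiltonians
$H_{j,k}$ on it by
$$
P_j(L(u))=\sum_{k=0}^{n(d_j+1)}H_{j,k}(L)\,u^k.
$$

\begin{prop}\label{division}
The functions $H_{j,k}$ are algebraically independent. If $n\ge1$ and
$\chi$ is regular, those with $k<n(d_j+1)$ remain independent on
$\chi u^n+\g[u]_{\le n-1}$.
\end{prop}

\begin{proof}
The case $n=0$ is clear, so let $n\ge1$. We may assume that
$\chi\in f+\bb$. Then $L(u)=\chi u^n+e$ is regular for every
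$u\in\C$. Hence the $\C[u]$-linear map
$$
\g[u]\to\C[u]^\ell,\qquad X(u)\mapsto dP_{L(u)}X(u),
$$
is surjective on each fiber, and therefore surjective.

Take $(q_j)\in\C[u]^\ell$ with $\deg q_j<n(d_j+1)$, and a preimage
$X=X_ku^k+\dots+X_0$ of least degree. Suppose that $k\ge n$. The
coefficient of $u^{k+nd_j}$ in $q_j$ is $(dP_j)_\chi X_k$, and it must
vanish. So $X_k=[Y,\chi]$ for some $Y\in\g$. Then
$X-u^{k-n}[Y,L(u)]$ is a preimage of smaller degree, a contradiction.
Thus $k<n$.

This shows that the differentials at $L$ of the $H_{j,k}$ with
$k<n(d_j+1)$ are linearly independent on $\g[u]_{\le n-1}$, which
proves the second assertion. The remaining $\ell$ functions are the
values of the $P_j$ on the leading coefficient. Their differentials at
$L$ are independent and vanish on $\g[u]_{\le n-1}$. This proves the
first assertion.
\end{proof}

\subsection{The quantization theorems}

Consider the case $N=1$, $z_1=0$, $m_1=1$, $m_\infty=2$, and let
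$\chi\in\g^*$. The algebra $\A_\chi\subset U(\g)$ is the image of
$\ZZ$ under $J_1^{(\infty)}\mapsto\chi(J)$. Let $s^\chi_{j,k}$ be the
image of $s_{j,k}$. The shift of argument subalgebra
$\ol\A_\chi\subset S(\g)$ of \cite{MF} is generated by the
coefficients of the polynomials $P_j(x-u\chi)$ in $u$.

\begin{thm}\label{quant}
\emph{(1)} For all $(z_i)$, $(m_i)$ and $m_\infty$, the algebra $\ZZ$
is freely generated by the $s_{j,k}$, and $\gr\ZZ=\C[H_{j,k}]$.

\emph{(2)} For regular $\chi$, the algebra $\A_\chi$ is freely
generated by the $s^\chi_{j,k}$ with $k\le d_j$, and
$\gr\A_\chi=\ol\A_\chi$ is freely generated by their symbols.
\end{thm}

\begin{proof}
If the generators of a commutative filtered algebra have algebraically
independent symbols, then they generate it freely and their symbols
generate its associated graded algebra. So it suffices to compute the
symbols and apply Proposition \ref{division}.

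(1) To $\xi\in\fa^*$ attach $L$ with $(J,L(u))=Q(u)\,\xi(\J(u))$. By
partial fractions, this identifies $\fa^*$ with $\g[u]_{\le n}$. The
element $s_{j,k}$ has order at most $d_j+1$, and its symbol in that
order is $H_{j,k}$.

(2) The current is $J/u-\chi(J)$. So $u^{d_j+1}S_j(u)$ is obtained by
reversing the monomials of $S_j$ and substituting $J-u\chi(J)$ for
$J_{-1}$ and $(-1)^{r-1}J$ for $J_{-r}$, $r>1$. Hence $s^\chi_{j,k}$
has order at most $d_j+1-k$, and its symbol in that order is the
coefficient of $u^k$ in $P_j(x-u\chi)$. In particular,
$s^\chi_{j,d_j+1}$ is the scalar $P_j(-\chi)$.
\end{proof}

\section{Recollections on opers and the Miura transformation}\label{opers}

The material of this section is standard; see \cite{DS,BD} and
\cite[Chs.~4, 8, 9]{F:book}.

\subsection{Canonical form and singularities}\label{canonical}

Let ${}^LG$ be the adjoint group of the dual Lie algebra ${}^L\g$, so
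that ${}^L\h=\h^*$. Let $\{p_{-1},2\rho,p_1\}$ be the principal
$\mathfrak{sl}_2$-triple in ${}^L\g$, with $p_{-1}=\sum f_i$. Choose a
basis $p_1,\dots,p_\ell$ of the centralizer of $p_1$ with
$[\rho,p_j]=d_jp_j$. We write $\varpi$ and $\pi$ for the projections
of $\h^*$ and $\g^*$ onto $\h^*/W=\g^*/G={}^L\g/{}^LG$.

Let $R$ be a commutative algebra with a derivation $\pa_t$. An
\emph{oper} is an operator $\pa_t+p_{-1}+b$, $b\in{}^L\bb(R)$, up to
gauge transformations by ${}^LN(R)$. A unique gauge transformation
brings it to the canonical form
$$
\pa_t+p_{-1}+\sum_jv_j\,p_j,\qquad v_j\in R.
$$
Under M\"obius changes of the coordinate $t$, the expressions
$v_j(t)\,dt^{d_j+1}$ are invariant.

An oper over $\C\ppart$ has a \emph{singularity of order at most $m$}
if it is ${}^LB\ppart$-equivalent to
$\pa_t+t^{-m}(p_{-1}+\sum c_j(t)p_j)$ with $c_j\in\C[[t]]$. Its
\emph{$m$-residue} is the class of $p_{-1}+\sum c_j(0)p_j$ in
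$\h^*/W$. This class determines the numbers $c_j(0)$. Applying
$t^{-m\rho}$ and then $\exp(-mp_1/2t)$, we find
\begin{equation}\label{vc}
v_j(t)=t^{-m(d_j+1)}c_j(t)+\delta_{j,1}\,\frac{m(m-2)}{4t^2}.
\end{equation}
So the condition says that each $v_j$ has a pole of order at most
$m(d_j+1)$, and to fix the $m$-residue is to fix the coefficients of
$t^{-m(d_j+1)}$ in the $v_j$.

\subsection{The Miura transformation}

For $\nu\in\h^*\otimes R$, let $\mu_j(\nu)$ be the canonical
coefficients $v_j$ of $\pa_t+p_{-1}-\nu$. Each $\mu_j$ is a
differential polynomial, homogeneous of degree $d_j+1$ when
$\deg\pa_t^r\nu=r+1$. Consider the opers
\begin{equation}\label{miura}
\pa_t+p_{-1}-\la/t-\nu(t),\qquad\la\in\h^*,\quad\nu\in\h^*[[t]].
\end{equation}
Applying $t^\rho$, we get $\pa_t+t^{-1}(p_{-1}-\la-\rho)-\nu$, so they
have $1$-residue $\varpi(-\la-\rho)$. If $\la$ is dominant integral,
then applying $t^{-\la}$ we get the regular connection
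$\pa_t+\sum t^{\langle\la,\chal_i\rangle}f_i-\nu$. In this case they
have trivial monodromy.

Every $\h$-invariant $A\in U$ is congruent, modulo
$t^{-1}\n[t^{-1}]\cdot U$, to a unique element $\mathfrak f(A)$ of
$U(t^{-1}\h[t^{-1}])$. We view $\mathfrak f(A)$ as a differential
polynomial in $\nu$, reading $h_{-r-1}$ as
$\langle\pa_t^r\nu,h\rangle/r!$. The following is the second half of
the Feigin--Frenkel theorem. For its formulation in terms of
$\mathfrak f$, see \cite[Sect.~2]{MM}.

\begin{thm}[\cite{FF}; {\cite[Theorem 8.1.5, Sect.~8.3]{F:book}}]\label{FF2}
The generators $S_j$ can be chosen so that $\mathfrak f(S_j)=\mu_j$.
The map $T^rS_j\mapsto\pa_t^rv_j(0)$ is then an isomorphism of $\zz$
with the algebra of functions on opers on the disc, and it is
independent of the coordinate $t$.
\end{thm}

We fix this choice. To illustrate the signs, take
$\g=\mathfrak{sl}_2$. Then
$S_1=\frac14h_{-1}^2-\frac12h_{-2}+e_{-1}f_{-1}$ and
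$\mu_1(\nu)=\frac14\nu^2-\frac12\nu'$.

\begin{lem}\label{highest}
Let the coefficients of a current act on a module, and let $w$ be a
vector with $\J(u)w=0$ for $J\in\n$ and
$\J(u)w=\langle\nu(u),J\rangle w$ for $J\in\h$. Then
$S_j(u)w=\mu_j(\nu(u))\,w$.
\end{lem}

\begin{proof}
The map $A\mapsto A(u)$ reverses products, so the image of
$t^{-1}\n[t^{-1}]\cdot U$ kills $w$. We may therefore replace $S_j$ by
$\mathfrak f(S_j)$.
\end{proof}

For constant $\nu$, Theorem \ref{FF2} gives $\mu_j(\nu)=P_j(\nu)$, and
the class of $p_{-1}-\nu$ is $\varpi(-\nu)$. Since $\g^*/G=\h^*/W$, it
follows that
\begin{equation}\label{class}
p_{-1}+\sum_jP_j(\chi)\,p_j\quad\text{has class }\pi(-\chi),
\qquad\chi\in\g^*.
\end{equation}

\section{Spectra of the Gaudin algebras}\label{spectra}

We can now state and prove the theorem of Feigin, Frenkel and Toledano
Laredo.

\subsection{The main theorem}

Let $\Op=\Op_{{}^LG}(\pone)^{(m_i),m_\infty}_{(z_i),\infty}$ be the
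space of opers on $\C\setminus\{z_1,\dots,z_N\}$ with singularities of
order at most $m_i$ at $z_i$ and at most $m_\infty$ at $\infty$. The
local coordinates are $t-z_i$ and $1/t$. As in \cite{FFT}, a condition
at a marked point defines a subscheme of $\Op$ by pull-back from the
disc. Its ideal is generated by all polynomials in the Laurent
coefficients of the $v_j$ which vanish on the local opers satisfying
the condition.

\begin{thm}\label{main}
\emph{(1)} The assignment $v_j(u)\mapsto S_j(u)$ defines an
isomorphism $\Fun\Op\simeq\ZZ$.

Let $M=\bigotimes_iM_i\otimes M_\infty$, where $M_i$ is a
$\g_{m_i}$-module and $M_\infty$ is a $\ol\g_{m_\infty}$-module. Fix
$i$. In each case below, the action of $\ZZ$ on $M$ factors through
the functions on the subscheme of opers with the stated property.

\emph{(2)} If $m_i=1$ and $M_i$ has central character
$\varpi(\la+\rho)$: the $1$-residue at $z_i$ is $\varpi(-\la-\rho)$.

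\emph{(3)} If $m_i=1$ and $M_i$ is the irreducible finite-dimensional
module $V_\la$: the $1$-residue at $z_i$ is $\varpi(-\la-\rho)$ and
the monodromy around $z_i$ is trivial.

\emph{(4)} If $m_i=m+1\ge2$ and $M_i$ is generated by a vector on
which $\g\otimes t^m$ acts by $\chi\in\g^*$: the $(m+1)$-residue at
$z_i$ is $\pi(-\chi)$. The same holds with $\infty$ in place of $z_i$.
\end{thm}

Part (4) includes the induced modules $I_{m,\chi}$ of \cite{FFT}, and
$\chi$ need not be regular.

\begin{proof}
(1) In the coordinate $s=1/t$, the canonical coefficients of an oper
are $(-s^{-2})^{d_j+1}v_j(1/s)$. So by \eqref{vc}, a point of $\Op$ is
an arbitrary tuple of functions $v_j$ such that $Q^{d_j+1}v_j$ is a
polynomial of degree at most $n(d_j+1)$. The coefficients of these
polynomials freely generate $\Fun\Op$. By \eqref{sjk} they are sent to
the $s_{j,k}$, which freely generate $\ZZ$ by Theorem \ref{quant}.

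(2) By Lemma \ref{poles}, the leading coefficient of $S_j(u)$ at $z_i$
is the central element $C_j^{(i)}$. It acts on $M_i$ by the same
scalar as on the highest weight vector of the Verma module of weight
$\la$. By \eqref{Cj} and Lemma \ref{highest}, this scalar is the
leading coefficient of $\mu_j(\la/u)$. So the residue is that of
\eqref{miura}.

(4) The leading coefficient of $S_j(u)$ at $z_i$ is $P_j(J_m^{(i)})$.
It is central in $U(\g_{m+1})$, since it is $\g$-invariant and
$\g\otimes t^m$ commutes with $\ol\g_{m+1}$. So it acts on $M_i$ by
$P_j(\chi)$, and we apply \eqref{vc} and \eqref{class}. At infinity,
the sign in Lemma \ref{poles} cancels the sign in the change of
coordinate, and the argument is the same.

Part (3) is proved in Section \ref{end}.
\end{proof}

By construction, the isomorphism (1) identifies the defining
surjection $\zz\to\ZZ$ with the map induced by restricting opers to
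the disc at $u_0$. It is therefore the isomorphism of \cite{FFT}.

\subsection{The point at infinity}

Suppose that $M_\infty$ is a $\g_{m_\infty}$-module. Then (2) and (3)
also hold at $\infty$, for the action of $\ZZ$ on the coinvariants
$M/\g M$. Indeed, let $\mathfrak l$ be the Lie algebra of regular maps
$\pone\setminus\{u_0\}\to\g$. It acts on $M$ by Taylor expansion, and
the vacuum module at $u_0$ is $U(\mathfrak l)/U(\mathfrak l)\g$. By
the definition of \eqref{gaudin}, an element of $\zz$ acts on $M/\g M$
as the antipode of any of its representatives in $U(\mathfrak l)$.
This description involves no coordinate. By Theorem \ref{FF2}, the
oper with coefficients $S_j(u)$ in $\End(M/\g M)$ is thus independent
of the global coordinate near $u_0$, and hence everywhere. Now choose
a coordinate in which all marked points are finite, and put the
trivial module at the new point at infinity.

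\subsection{The algebra $\A_\chi$}

\begin{thm}
For regular $\chi$, the algebra $\A_\chi$ is isomorphic to the algebra
of functions on opers on $\C^\times$ with a regular singularity at $0$
and a singularity of order $2$ with $2$-residue $\pi(-\chi)$ at
$\infty$.
\end{thm}

\begin{proof}
By \eqref{vc} and \eqref{class}, these opers form the affine subspace
of $\Op$ given by $s_{j,d_j+1}=P_j(-\chi)$. The remaining coordinates
map to free generators of $\A_\chi$, by Theorem \ref{quant}(2).
\end{proof}

\section{Finite-dimensional modules and opers without
monodromy}\label{monodromy}

In this section we prove Theorem \ref{main}(3). Fix a dominant
integral weight $\la$ and put $V=V_\la$. For a graded space $B$ write
$\ch B=\sum_k q^k\dim B_k$. All inequalities between characters are
inequalities of functions of $q\in(0,1)$. By Theorem \ref{FF1},
$$
\zeta(q):=\ch\,(\gr U)^{\g[[t]]}=\prod_j\prod_{k>d_j}(1-q^k)^{-1}.
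$$

\subsection{The local algebra}

Let $\V_\la=U\otimes V$ be the Weyl module of critical level. Its
$\ghat_-$-endomorphisms form the algebra
$E=U^{\on{opp}}\otimes\End V$, which inherits degree and order from
$U$. Consider the current
\begin{equation}\label{local}
\J(u)=\frac{1\otimes J}{u}+\sum_{p\ge0}(J_{-p-1}\otimes1)\,u^p
\end{equation}
with coefficients in $E$. For this current write
$$
S_j(u)=\sum_{k\ge0}F_{j,k}\,u^{k-d_j-1},\qquad\deg F_{j,k}=k.
$$
Let $Z\subset E$ be the graded subalgebra generated by the $F_{j,k}$.
It contains the coefficients of $A(u)$ for every $A\in\zz$.

\begin{lem}\label{commutes}
The algebra $Z$ is commutative, and it commutes with the action of
$\ghat$ on $\V_\la$.
\end{lem}

\begin{proof}
Let $Y(A,u)$ be the vertex operator of $A\in\V_0$ on $\V_\la$. For
$v\in V$, the definition of the normally ordered product gives
$$
r!\,Y(J_{-r-1}A,u)\,v=\Big(\pa_u^r\sum_{p\ge0}J_{-p-1}u^p\Big)Y(A,u)\,v
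+Y(A,u)\,\pa_u^r\frac{Jv}{u}.
$$
Since $E$ commutes with $\ghat_-$, induction on the order shows that
$Y(A,u)v=A(u)v$. Now let $A\in\zz$. Then
$[J_r,Y(A,u)]=\sum_{k\ge0}\binom rku^{r-k}Y(J_kA,u)=0$. So
$Y(A,u)=A(u)$ on all of $\V_\la$. These operators commute with
$\ghat$, and hence with all vertex operators.
\end{proof}

Let $\nu=\sum_{k\ge1}\nu_kt^{k-1}\in\h^*[[t]]$. Let $M_\nu$ be the
quotient of $U$ by the right ideal generated by $t^{-1}\n[t^{-1}]$ and
the elements $h_{-k}-\langle\nu_k,h\rangle$, $h\in\h$. It is non-zero
by the PBW theorem. Apply Lemma \ref{highest} to the vector
$1\otimes v_\la$ of the $E$-module $M_\nu\otimes V$, where $v_\la$ is
the highest weight vector. We find that it is an eigenvector of $Z$.
Its eigenvalues define a homomorphism
$$
\phi:Z\to\Pi:=\Fun\h^*[[t]],\qquad
S_j(u)\mapsto\mu_j\big(\la/u+\nu(u)\big).
$$
It preserves degrees if linear forms in $\nu_k$ have degree $k$. Our
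aim is to show that $\phi$ is injective.

\subsection{The lower bound}

\begin{lem}\label{lower}
We have
$$
\ch\phi(Z)\ge\zeta(q)\prod_{\alpha>0}
\frac{1-q^{\langle\la+\rho,\chal\rangle}}{1-q^{\langle\rho,\chal\rangle}}.
$$
\end{lem}

\begin{proof}
For $k\ge1$, homogeneity gives
$$
\big(\phi(F_{j,k})\big)_{j=1}^\ell=\Lambda_k(\nu_k)+
(\text{a polynomial in }\nu_1,\dots,\nu_{k-1}),
$$
with $\Lambda_k:\h^*\to\C^\ell$ linear. Let $n_k$ be the number of
roots $\alpha>0$ with $\langle\la+\rho,\chal\rangle=k$. We claim that
$\dim\ker\Lambda_k\le n_k$.

Let $\Lambda_k(\eta)=0$, and work over $\C[\epsilon]/(\epsilon^2)$.
The operators \eqref{miura} with $\nu=0$ and with
$\nu=\epsilon\eta t^{k-1}$ have the same canonical form. So they
differ by a gauge transformation which is trivial modulo $\epsilon$.
Put $\xi=p_{-1}-\la-\rho$. After applying $t^\rho$, this says that
$\eta t^k=t\pa_tX+[\xi,X]$ for some $X\in{}^L\n\ppart$. Taking the
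coefficient of $t^k$, we get
$$
\eta=(k+\ad\xi)X_k,\qquad X_k\in{}^L\n.
$$
Thus $X_k$ lies in the kernel of $k+\ad\xi$ acting on
${}^L\g/{}^L\bb_-\simeq{}^L\n$. This operator is triangular, with
diagonal entries $k-\langle\la+\rho,\chal\rangle$. So its kernel has
dimension at most $n_k$, and the claim follows.

By induction on $k$, the algebra $\Pi$ is therefore generated over
$\phi(Z)$ by at most $n_k$ elements of each degree $k$. Hence
$$
\ch\Pi\le\ch\phi(Z)\prod_{\alpha>0}
(1-q^{\langle\la+\rho,\chal\rangle})^{-1}.
$$
The number of positive coroots of height $k$ is the number of $j$ with
$d_j\ge k$. So
$\ch\Pi=\prod_{k\ge1}(1-q^k)^{-\ell}
=\zeta(q)\prod_{\alpha>0}(1-q^{\langle\rho,\chal\rangle})^{-1}$.
\end{proof}

\subsection{The upper bound}

Let $\omega$ be the antipode of $U$. The next lemma follows from the
description of $\zz$ as a centralizer in \cite{Ryb2}; compare
\cite[Corollary 2.2]{Lu}. We give a direct proof.

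\begin{lem}\label{antipode}
The antipode preserves $\zz$.
\end{lem}

\begin{proof}
For $a\in\ghat_-$ let $\ol a\in\g$ be its coefficient of $t^{-1}$. For
$y\in\g$ we have $[y_1,a]=a'+[y,\ol a]_0-\frac12(y,\ol a)$, with
$a'\in\ghat_-$. Let $A=a_1\cdots a_k\in\V_0$, and let $A_i$ be this
word with $a_i$ omitted. In $y_1A$, the term $[y,\ol a_i]_0$ acts by
commutators on the letters to the right of $a_i$. In
$\omega y_1\omega A$ it acts on those to the left. Moreover, in the
latter the words of length $k-1$ change sign, while those containing
$a_i'$ are unchanged. Hence
\begin{equation}\label{difference}
y_1A-\omega y_1\omega A=\sum_i\big(\ad\,[y,\ol a_i]-(y,\ol a_i)\big)A_i.
\end{equation}
The map $U\to\g\otimes U$, $A\mapsto\sum\ol a_i\otimes A_i$, is well
defined, as $a\mapsto\ol a$ kills commutators, and it is
$\g$-equivariant. So it sends a $\g$-invariant $A$ to
$\sum_bJ_b\otimes\beta(J^b)$, where $J_b,J^b$ are dual bases of $\g$
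and $\beta:\g\to U$ is equivariant. For such $A$, the right side of
\eqref{difference} is $\beta(\sum_b[[y,J_b],J^b]-y)$. This is zero,
since the Casimir element of the Killing form acts on $\g$ as the
identity.

Thus for $A\in\zz$ the vector $\omega A$ is killed by $\g$ and
$\g\otimes t$, which generate $\g[t]$.
\end{proof}

\begin{lem}\label{upper}
There are integers $a_1,\dots,a_d$, with $d\le\dim V$, such that
$$
\ch Z\le(q^{-a_1}+\dots+q^{-a_d})\,\zeta(q).
$$
\end{lem}

\begin{proof}
We have $\ch Z=\ch\gr Z$. By Lemma \ref{commutes}, $\gr Z$ is a
commutative subalgebra of $(\gr U\otimes\End V)^{\g[[t]]}$. We view
its elements as polynomial maps $\g[[t]]\to\End V$. Let
$Z_x\subset\End V$ be the algebra of their values at $x$.

Let $\theta$ be the conjugation of $\g$ with respect to a compact real
form, and put $J^*=-\theta J$. Choose a positive Hermitian form on $V$
for which $J^*$ is adjoint to $J$. Extend $*$ to $U$ as
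$\omega\theta$, and to $E$ factor by factor. Clearly $\theta$
preserves $\zz$, so $*$ does too, by Lemma \ref{antipode}. By
\eqref{local}, $A(u)^*=A^*(u)$ coefficient by coefficient. Therefore
$Z^*=Z$.

Call $x\in\g[[t]]$ \emph{real} if all its coefficients are fixed by
$*$. At a real point, the symbols of $F$ and $F^*$ take adjoint
values. So $Z_x$ is commutative and closed under adjoints.
Consequently it is diagonalizable, $\dim Z_x\le\dim V$, and the trace
form on $Z_x$ is non-degenerate.

Choose a real point at which $d=\dim Z_x$ is largest. Choose
homogeneous $g_1,\dots,g_d\in\gr Z$ whose values there form a basis of
$Z_x$, and put $a_i=\deg g_i$. The polynomial
$\Delta=\det(\tr g_ig_k)$ is non-zero. It remains to show that the map
$$
\gr Z\to\big((\gr U)^{\g[[t]]}\big)^{\oplus d},\qquad
g\mapsto(\tr gg_1,\dots,\tr gg_d),
$$
is injective. Let $g$ lie in its kernel. At a real $x$ with
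$\Delta(x)\ne0$, the $g_i(x)$ are independent, so they form a basis of
$Z_x$, and hence $g(x)=0$. Thus $\Delta g$ vanishes at all real
points. These are Zariski dense, so $g=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(3)}\label{end}

Suppose that $\ker\phi$ contains a non-zero homogeneous element $F$,
of degree $a$. The symbols of the $F_{j,k}$ with $k>d_j$ are the
coefficients of the series $P_j(x(t))$, times the identity of $V$.
They are algebraically independent. So the products of $F$ with
monomials in these $F_{j,k}$ have linearly independent symbols, and
$\ch\ker\phi\ge q^a\zeta(q)$. Lemmas \ref{lower} and \ref{upper} now
give
$$
q^a+\prod_{\alpha>0}
\frac{1-q^{\langle\la+\rho,\chal\rangle}}{1-q^{\langle\rho,\chal\rangle}}
\;\le\;\frac{\ch Z}{\zeta(q)}\;\le\;q^{-a_1}+\dots+q^{-a_d}.
$$
Let $q\to1$. By the Weyl dimension formula we get
$1+\dim V\le d\le\dim V$, which is absurd. Hence $\phi$ is injective.

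Let $\Theta$ be a polynomial in the Laurent coefficients of the $v_j$
which vanishes on all opers with regular singularity, residue
$\varpi(-\la-\rho)$ and trivial monodromy. In particular, it vanishes
on the opers \eqref{miura}. This means that $\phi(\Theta(F_{j,k}))=0$,
and so $\Theta(F_{j,k})=0$.

Finally, let $m_i=1$ and $M_i=V$. Remove the $i$th summand from
\eqref{gaudin}. The remaining current is regular at $z_i$, and
$A\mapsto A(z_i)$ defines an action of $U^{\on{opp}}$ on the product
of the other factors of $M$. So $E$ acts on $M$, and \eqref{local}
acts as the Laurent expansion of \eqref{gaudin} at $z_i$. Hence the
$F_{j,k}$ act as the Laurent coefficients at $z_i$ of the functions
\eqref{sjk}. Every $\Theta$ as above therefore acts on $M$ by zero.
\qed

\end{document}
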